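\documentclass{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\field}{{\mathbb K}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\su}{\mathsf u}
\newcommand{\sx}{\mathsf x}
\newcommand{\sw}{\mathsf w}
\newcommand{\lb}[2]{[\![#1,#2]\!]}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Bol}{Bol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
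\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Free Bol algebras, free Bol loops and their descent algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The descent algebra of a variety of loops is the universal enveloping algebra of a relatively free Sabinin algebra, so it cannot be described without understanding the free objects of the variety. We describe these objects for the Bol identity by extending the theorems of Hall, Witt, Shirshov--Witt and Magnus. Free Bol algebras in characteristic zero have an explicit monomial basis, their dimensions are given by a quadratic functional equation, and all their subalgebras are free. The Magnus map of a free Bol loop is injective. Hence free Bol loops are residually torsion-free nilpotent and residually finite $p$-loops, and every identity common to all connected analytic Bol loops follows from the Bol identity. We also obtain a basis over the integers for the Bol descent algebra, and a formula for the Campbell--Hausdorff series of Bol loops.
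\end{abstract}
\maketitle

\section{Introduction}

Four classical theorems describe the free objects of Lie theory \cite{MKS,Reu}. Hall gave a basis of the free Lie algebra and Witt computed its dimensions. Shirshov and Witt proved that its subalgebras are free. Magnus embedded the free group in the completed enveloping algebra, which shows that Lie groups satisfy no common laws besides those of all groups. Solomon's descent algebras of type~$A$ belong to the same circle of ideas. Their direct sum is the algebra of noncommutative symmetric functions \cite{GKLLRT}, the enveloping algebra of the free Lie algebra with one generator in each degree.

In non-associative Lie theory, groups are replaced by loops and Lie algebras by Sabinin algebras \cite{MPS1}. P\'erez-Izquierdo \cite{PI18} attached a descent algebra to every variety of loops and identified it with the enveloping algebra of a relatively free Sabinin algebra. He pointed to the Moufang and Bol varieties as natural cases, and made the construction explicit when no identity is imposed. In that case the free objects are well understood: subalgebras of free Sabinin algebras are free \cite{Chi}, and Mostovoy, P\'erez-Izquierdo and Shestakov \cite{MPS3}, building on Higman \cite{Hig}, proved that the Magnus map of the free loop is injective.

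Much less is available for the Bol identity $a(b(ac))=(a(ba))c$. Munthe-Kaas and Stava \cite{MS} found a Hall basis for free Lie triple systems, which correspond to Bol algebras with zero binary bracket. Hentzel and Peresi \cite{HP} studied identities of Bol algebras by computer up to degree eight. Grishkov, Rasskazova and Souza dos Anjos \cite{GRS} constructed the free Bol loops of exponent two. Dr\'apal \cite{Prob13} included Bol loops in his request for a description of the free objects of the main varieties of loops. To our knowledge, none of the four theorems above has been established for Bol algebras and Bol loops.

In this paper we prove all four. The free Bol algebra has a monomial basis defined by two recursive rules. If $\sx(t)$ counts its generators by degree, the Hilbert series $\su(t)$ of its enveloping algebra is determined by
\[
\su(t)=1+\frac{\sx(t)}{2}\Bigl(1+\frac{\su(t)^2}{\su(t^2)}\Bigr).
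\]
Every subalgebra of a free Bol algebra is free. The free Bol loop embeds in the completed enveloping algebra, and the quotients of its dimension series are lattices in the components of the free Bol algebra. In particular, nilpotent analytic Bol loops generate the whole variety of Bol loops. We also show that the descent algebra of \cite{PI18} for this variety has an integral form with an explicit monomial basis. Its ranks are $1,2,4,9,21,52,\dots$, in place of Solomon's $2^{n-1}$.

The proofs take place in a free Lie algebra $\fg$ on an enlarged alphabet, in which certain binary brackets are treated as new letters. The free Bol algebra is the odd part of $\fg$, and it has a complement which is a free factor of $\fg$. For the Magnus map we use a second order version of Fox's derivatives \cite{Fox} relative to this free factor. Three ideas come from earlier work. The ternary rule in our basis is of the kind introduced in \cite{MS} (see also \cite{Sta}). The comparison of a word with its reversal appears in \cite{GRS}. The linear independence of group-like elements plays a similar role in \cite{MPS3}. Our arguments depend on the Bol identity being a condition on left multiplications alone, and they do not settle the Moufang case.

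Section~\ref{sec:notation} fixes conventions. Section~\ref{sec:free} contains the basis (Theorem~\ref{thm:hall}), the dimension formula (Theorem~\ref{thm:witt}) and the freeness of subalgebras (Theorem~\ref{thm:schreier}). Section~\ref{sec:descent} treats the descent algebra (Theorem~\ref{thm:descent}). Section~\ref{sec:loop} is devoted to the Magnus embedding (Theorem~\ref{thm:magnus}) and its consequences (Corollaries~\ref{cor:residual} and~\ref{cor:dimension}). The Campbell--Hausdorff series is computed in an appendix.

\section{Notation relative to Bol structures and Hall sets}\label{sec:notation}

Unless stated otherwise, the following conventions are in force:
\begin{itemize}
\item the base field $\field$ has characteristic zero;
\item bialgebras are unital, counital, coassociative and cocommutative, but need not be associative;
\item a graded set is a set with a degree function taking positive integer values, and it has finitely many elements of each degree whenever Hilbert series or completions are used.
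\end{itemize}
For a graded space $A=\bigoplus_n A(n)$ we write $A_+=\bigoplus_{n\ge1}A(n)$ and $\widehat A=\prod_n A(n)$. Left multiplication by $a$ is denoted by $L_a$. Lie brackets and commutators in associative algebras are written $\lb{\,}{\,}$, to distinguish them from the operations of a Bol algebra.

A (left) Bol loop is a loop in which $L_aL_bL_a=L_{a(ba)}$. Such a loop has two-sided inverses, and
\begin{equation}\label{eq:divisions}
L_a^{-1}=L_{a^{-1}},\qquad a\backslash b=a^{-1}b,\qquad b/a=a^{-1}((ab)a^{-1}).
\end{equation}
Thus every palindromic product of operators $L_a^{\pm1}$ is a left multiplication. A \emph{Bol bialgebra} is a bialgebra satisfying the linearized identity \cite{PI07}
\begin{equation}\label{eq:BolHopf}
\sum a_{(1)}(b(a_{(2)}c))=\sum (a_{(1)}(ba_{(2)}))c .
\end{equation}

A Bol algebra is a Lie triple system $(B,[\,,\,,\,])$ with a skew-symmetric bilinear operation $[\,,\,]$ such that
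\[
[a,b,[c,d]]=[[a,b,c],d]+[c,[a,b,d]]+[c,d,[a,b]]+[[a,b],[c,d]].
\]
By a \emph{Bol triple} $(\fk,\fm,\fn)$ we mean a Lie algebra $\fk=\fm\oplus\fn$, where $\fn$ is a subalgebra and $\fm$ is a subspace with $\lb{\lb{\fm}{\fm}}{\fm}\subseteq\fm$. If $\rho$ is the projection onto $\fm$ along $\fn$, then $\fm$ is a Bol algebra with
\[
[a,b]:=\rho\lb ab,\qquad [a,b,c]:=\lb{\lb ab}{c}.
\]

Every Bol algebra comes from a Bol triple \cite{SM}. In arbitrary dimension this can be read off from \cite{PI05}, where any Bol algebra $B$ is embedded in a unital algebra $A$ so that $L_aL_u+L_uL_a=L_{au+ua}$ for $a\in B$, $u\in A$, and
\begin{equation}\label{eq:operations}
[a,b]=ab-ba,\qquad [a,b,c]=a(bc)-b(ac)-c(ab)+c(ba).
\end{equation}
Indeed, the maps $j_a(f):=L_af+fL_a$ satisfy
\begin{equation}\label{eq:jordan}
\lb{\lb{L_a}{L_b}}{f}=j_aj_b(f)-j_bj_a(f).
\end{equation}
Hence $\lb{\lb{L_a}{L_b}}{L_c}$ is a left multiplication, necessarily by $[a,b,c]$. One may then take $\fm=L_B$, $\fk=\fm+\lb\fm\fm$ and $\fn=\{f\in\fk\mid f(1)=0\}$.

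A \emph{Hall set} on an alphabet $W$ is a totally ordered set $\mathcal H\supseteq W$ of binary trees with leaves in $W$ such that:
\begin{itemize}
\item[(H1)] a tree $(p,q)$ lies in $\mathcal H$ if and only if $p,q\in\mathcal H$, $p>q$, and either $p\in W$ or $p=(p',p'')$ with $p''\le q$;
\item[(H2)] $(p,q)>q$ for all $(p,q)\in\mathcal H$.
\end{itemize}
Hall sets exist on every alphabet, and each of them gives a basis of the free Lie algebra on $W$ (see \cite[Chapter~4]{Reu}, where the opposite order is used).

\section{The free Bol algebra associated to a graded set}\label{sec:free}

Let $\fg$ be the free Lie algebra on a graded set $W$. Besides its degree, a monomial has a \emph{length}, the number of its letters. We write $\fg=\fg_0\oplus\fg_1$ for the decomposition by parity of length. Since left-normed brackets span $\fg$, the set $W$ generates $\fg_1$ as a Lie triple system.

\subsection{A criterion for freeness and a Hall basis}

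\begin{lemma}\label{lem:criterion}
Let $W=X\sqcup Z$. For each $w\in Z$ let $q_w\in\lb\fg\fg$ be homogeneous of the same degree as $w$, and let $\fh$ be the subalgebra generated by the elements $q_w-w$. Assume that $\fg=\fg_1\oplus\fh$.
\begin{enumerate}
\item For any Bol triple $(\fk,\fm,\fn)$, every map $X\to\fm$ extends to a Lie homomorphism $\varphi\colon\fg\to\fk$ with $\varphi(\fg_1)\subseteq\fm$ and $\varphi(\fh)\subseteq\fn$.
\item The Bol algebra $\fg_1$ of the triple $(\fg,\fg_1,\fh)$ is freely generated by $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $q_w$ involves only letters of degree smaller than that of $w$. We may therefore define $\varphi(w):=\rho\varphi(q_w)$ by induction on the degree. Then $\varphi(W)\subseteq\fm$ and $\varphi(q_w-w)\in\fn$, which proves (1). The map $\varphi$ commutes with the projections, so it restricts to a homomorphism of Bol algebras $\fg_1\to\fm$.

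It remains to see that $X$ generates $\fg_1$. In $\fg$ we have $w=\rho(q_w)$. Moreover, $q_w$ is a linear combination of elements $a$ and $\lb ab$, where $a$ and $b$ are ternary monomials in letters of smaller degree. Thus $w$ belongs to the Bol subalgebra generated by these letters, and induction applies.
\end{proof}

Let $X$ be a graded set. Fix a total order, refining the degree, on the formal monomials built from $X$ with a binary and a ternary bracket.

\begin{definition}
\emph{Basic monomials} are defined by induction on the degree. The elements of $X$ are basic. A pair $(a,b)$ of basic monomials is \emph{admissible} if $a>b$ and, in case $a=[a_1,a_2,a_3]$, also $a_3\le b$. The remaining basic monomials are:
\begin{itemize}
\item[(B1)] $[a,b]$, where $(a,b)$ is admissible;
\item[(B2)] $[a,b,c]$, where $(a,b)$ is admissible, $c$ is basic and $b\le c$.
\end{itemize}
We denote by $Z$ the set of monomials of type (B1), and put $W:=X\sqcup Z$.
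\end{definition}

\begin{theorem}\label{thm:hall}
The basic monomials form a basis of the free Bol algebra $\Bol(X)$. As a Lie triple system, $\Bol(X)$ is the odd part of the free Lie algebra on $W$.
\end{theorem}

\begin{proof}
Regard the elements of $W$ as letters, each keeping its degree, and let $\fg$ be the free Lie algebra on them. Writing $((a,b),c)$ for $[a,b,c]$, we identify the basic monomials with a set $\mathcal B$ of trees on $W$ of odd length. The admissible pairs form a set $\mathcal P$ of trees of even length. Choose a Hall set $\mathcal E$ on the alphabet $\mathcal P$ and view its elements as trees on $W$. We order $\mathcal H:=\mathcal B\sqcup\mathcal E$ by placing all of $\mathcal E$ above all of $\mathcal B$.

We claim that $\mathcal H$ is a Hall set on $W$. Condition (H2) holds on $\mathcal B$ because the order refines the degree, on $\mathcal P$ because even trees exceed odd ones, and on $\mathcal E\setminus\mathcal P$ by the choice of $\mathcal E$. Both halves of a tree in $\mathcal H\setminus W$ lie in $\mathcal H$, so we check (H1) for $p,q\in\mathcal H$.
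\begin{enumerate}
\item If $p$ and $q$ are odd, the condition in (H1) is admissibility.
\item If $p=(p',p'')$ is even and $q$ is odd, then $p>q$. The inequality $p''\le q$ forces $p''$ to be odd, that is, $p\in\mathcal P$. We recover (B2).
\item If $p$ is odd and $q$ is even, then $p>q$ fails and $(p,q)\notin\mathcal H$.
\item If both are even, then $p''\le q$ is automatic for $p\in\mathcal P$. We recover condition (H1) for $\mathcal E$ on the alphabet $\mathcal P$.
\end{enumerate}

It follows that $\mathcal B$ is a basis of $\fg_1$ and $\mathcal E$ is a basis of $\fg_0$. In particular, $\fg_0$ is freely generated by the elements
\[
q_w:=\lb ab\qquad (w=[a,b]\in Z).
\]
Put $d_w:=q_w-w$ and let $\fh$ be the subalgebra generated by the $d_w$. It is spanned by the elements $f(d)$, $f\in\mathcal E$, obtained by substituting $d_w$ for $q_w$. Since $f(d)$ is the sum of $f(q)$ and terms of smaller length, these elements together with $\mathcal B$ form a basis of $\fg$. Hence $\fg=\fg_1\oplus\fh$, and $\fg_1\cong\Bol(X)$ by Lemma~\ref{lem:criterion}. Finally, $\rho(q_w)=w$, so each basic monomial evaluates in $\fg_1$ to the corresponding element of $\mathcal B$.
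\end{proof}

From now on $W$, $\fg$, $\fh$, $q_w$ and $d_w$ are as in this proof, and $B:=\fg_1=\Bol(X)$.

\subsection{The enveloping algebra and its Hilbert series}

Let $R:=\field\langle W\rangle$ be the associative enveloping algebra of $\fg$. Let $r\mapsto r^*$ be its anti-automorphism fixing $W$. It acts as $1$ on $B$ and as $-1$ on $\fg_0$. Let $S\subseteq R$ be the span of the powers $b^n$ ($b\in B$, $n\ge0$), and let $J:=R\fh$. By the Poincar\'e--Birkhoff--Witt theorem, $R=S\oplus J$. Here $S$ is a graded subcoalgebra, isomorphic to the symmetric coalgebra of $B$, and $J$ is a left ideal and a coideal.

The substitution $w\mapsto d_w$ ($w\in Z$) is triangular with respect to the degree. Therefore $X\cup\{d_w\}_{w\in Z}$ also generates $R$ freely, and
\begin{equation}\label{eq:freefactor}
R_+=\bigoplus_{x\in X}Rx\oplus J,\qquad J=\bigoplus_{w\in Z}Rd_w .
\end{equation}

Consider the $R$-module $U:=R/J$, and let $\lambda\colon U\to S$ be the inverse of the projection. The product $ab:=\lambda(a)b$ makes $U$ a graded bialgebra, with $\Prim U=B$.

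\begin{proposition}\label{prop:U}
The bialgebra $U$ is a Bol bialgebra generated by $X$. For any Bol bialgebra $A$, every map $X\to\Prim A$ extends to a homomorphism $U\to A$.
\end{proposition}

\begin{proof}
For $b,c\in B$, the series $\exp(tb)\exp(t'c)\exp(tb)\in R[[t,t']]$ is group-like and fixed by $*$. Its logarithm thus has coefficients in $B$, and the series itself has coefficients in $S$. This shows that $\sum s_{(1)}s's_{(2)}\in S$ for $s,s'\in S$. Consequently, for $a,b\in U$,
\[
\sum\lambda(a_{(1)})\lambda(b)\lambda(a_{(2)})=\lambda\Bigl(\sum a_{(1)}(ba_{(2)})\Bigr),
\]
which gives \eqref{eq:BolHopf}. The operations of $B$ are given in $U$ by \eqref{eq:operations}, and $U$ is spanned by powers of elements of $B$. Hence $X$ generates $U$.

Let $\fk$ be the Lie algebra of coderivations of $A$. A coderivation sends $1$ to a primitive element, so $\fk=\fm\oplus\fn$ with $\fm=L_{\Prim A}$ and $\fn=\{f\in\fk\mid f(1)=0\}$. For primitive $a$, identity \eqref{eq:BolHopf} shows that $j_a$ preserves $L_A$. By \eqref{eq:jordan}, $(\fk,\fm,\fn)$ is a Bol triple. Also $L_a^n=2^{-n}j_a^n(L_1)\in L_A$. Lemma~\ref{lem:criterion} now gives a homomorphism $\varphi\colon R\to\End(A)$ with $\varphi(J)1=0$ and $\varphi(S)\subseteq L_A$. The map $r+J\mapsto\varphi(r)1$ is therefore well defined and multiplicative. It respects the coproduct because it does so on $X$.
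\end{proof}

Thus $U$ is the enveloping algebra of $\Bol(X)$. Let $\sx(t)$, $\sw(t)$ and $\su(t)$ be the Hilbert series of $X$, $W$ and $U$.

\begin{theorem}\label{thm:witt}
The series $\su(t)=\prod_{n\ge1}(1-t^n)^{-\dim B(n)}$ is the unique solution in $1+t\bQ[[t]]$ of
\begin{equation}\label{eq:witt}
\su(t)=1+\frac{\sx(t)}2\Bigl(1+\frac{\su(t)^2}{\su(t^2)}\Bigr).
\end{equation}
In particular, $\dim B(n)=\frac1n\sum_{d\mid n}\mu(n/d)c_d$, where $t\su'/\su=\sum c_nt^n$. If $\beta_n$ is the dimension of the component of arity $n$ of the operad of Bol algebras, then
\[
\sum_{n\ge1}\beta_n\frac{t^n}{n!}=\log\frac{1-\sqrt{1-2t-t^2}}{t}.
\]
\end{theorem}

\begin{proof}
The product formula holds because $U\cong S$. Recording the length by a variable $s$, the Poincar\'e--Birkhoff--Witt theorem gives
\[
\frac1{1-s\sw}=\prod_{f\in\mathcal H}\bigl(1-s^{\operatorname{length}f}\,t^{\deg f}\bigr)^{-1}.
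\]
When we divide the value at $s=1$ by the value at $s=-1$, the even trees cancel. Moreover, by \eqref{eq:freefactor}, $U_+$ is the free $R$-module on $X$. These two facts yield
\begin{equation}\label{eq:two}
\frac{1+\sw}{1-\sw}=\frac{\su(t)^2}{\su(t^2)},\qquad \su=1+\frac{\sx}{1-\sw}.
\end{equation}
Eliminating $\sw$ gives \eqref{eq:witt}, which determines the coefficients of $\su$ recursively.

All the constructions respect the multidegree in $X$. Hence \eqref{eq:witt} also holds with one variable $t_x$ for each generator, $\sx=\sum t_x$, and $\su(t^2)$ obtained by squaring every variable. Modulo the squares $t_x^2$ we have $\su(t^2)=1$ and $\su=\exp(\sum\beta_n\sx^n/n!)$. Since $|X|$ is arbitrary, the series $u=\exp(\sum\beta_nt^n/n!)$ satisfies $u=1+t(1+u^2)/2$, and the last formula follows.
\end{proof}

\begin{example}
The first values of $\beta_n$ are $1,1,5,30,264,2910$. The components of the free Bol algebra on two generators of degree one have dimensions $2,1,4,11,38,126,452,\dots$
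\end{example}

\subsection{The subalgebras of $\Bol(X)$}

We use two classical facts. A graded subalgebra $\fc$ of a free Lie algebra is freely generated by any homogeneous set that gives a basis of $\fc/\lb\fc\fc$; this is the graded form of the Shirshov--Witt theorem. Submodules of free modules over a free associative algebra are free \cite{Cohn}.

\begin{theorem}\label{thm:schreier}
Every subalgebra of a free Bol algebra is free.
\end{theorem}

\begin{proof}
Suppose first that $C\subseteq B$ is a graded subalgebra. Then $\fc:=C\oplus\lb CC$ is a graded subalgebra of $\fg$. Put $\fd:=\fc\cap\fh$. Since $\lb ab-[a,b]\in\fd$ for $a,b\in C$, we have $\fc=C\oplus\fd$. The enveloping algebra $R'\subseteq R$ of $\fc$ is a free associative algebra.

By the Poincar\'e--Birkhoff--Witt theorem, $R'$ is the direct sum of $R'\fd$ and a subspace of $S$. Thus $R'_+/R'\fd$ embeds in $U_+$. The module $U_+$ is free over $R$, and $R$ is free over $R'$. It follows that $R'_+/R'\fd$ is a free $R'$-module, so the inclusion $R'\fd\subseteq R'_+$ splits. If $D$ is the enveloping algebra of $\fd$, then $R'\fd\cong R'\otimes_DD_+$. Applying $\field\otimes_{R'}-$ to the split inclusion, we find that
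\[
\fd/\lb\fd\fd\longrightarrow\fc/\lb\fc\fc
\]
is injective.

Choose homogeneous elements that give a basis of $\fd/\lb\fd\fd$. They generate $\fd$. Write them as $q'_i-w'_i$ with $q'_i\in\lb CC$ and $w'_i\in C$. The $w'_i$ are linearly independent modulo $\lb\fc\fc$, so we can complete them with a homogeneous set $X'\subseteq C$ to a basis of $\fc/\lb\fc\fc$. Then $X'\cup\{w'_i\}$ generates $\fc$ freely. The corresponding odd and even parts of $\fc$ are contained in $C$ and $\lb CC$, hence equal to them. By Lemma~\ref{lem:criterion}, $C$ is freely generated by $X'$.

For an arbitrary subalgebra $C$, the components of highest degree of its elements span a graded subalgebra $\overline C$. Let $\{\overline c_i\}$ be homogeneous free generators of $\overline C$, and choose $c_i\in C$ with highest component $\overline c_i$. By induction on the degree, the $c_i$ generate $C$. Give the $i$-th variable the degree of $\overline c_i$. If $f$ is a nonzero Bol polynomial with highest component $\overline f$, then $f(c)$ has highest component $\overline f(\overline c)\ne0$. Thus the $c_i$ are free generators.
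\end{proof}

In a variety with this property, the automorphism groups of finitely generated free algebras are generated by elementary automorphisms (\cite{Lew}; see also \cite[Section~2.1]{DU}). We obtain:

\begin{corollary}
All automorphisms of a finitely generated free Bol algebra are tame.
\end{corollary}

\section{The descent algebra of the Bol identity}\label{sec:descent}

Let $E=\{e_1,e_2,\dots\}$ with $\deg e_n=n$, and put $e_0:=1$. For a commutative ring $k$, the free unital non-associative algebra $k\{E\}$ is a bialgebra with $\Delta(e_n)=\sum_i e_i\otimes e_{n-i}$. The differences between the two sides of \eqref{eq:BolHopf} generate a graded ideal, which is a coideal by cocommutativity. We denote the quotient by $\Sigma_k$. It is a Bol bialgebra, and $\Sigma_k=k\otimes\Sigma_\bZ$.

By \cite[Section~4]{PI18}, sending $e_n$ to the projection onto $\Sigma_\field(n)$ identifies $\Sigma_\field$ with the convolution algebra generated by these projections. This is the descent algebra of the Bol identity. Composition of maps gives an associative internal product on each $\Sigma_\field(n)$. By the Mackey formula of \cite{PI18}, the internal product of two monomials in $E$ is a sum of monomials.

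For a word $m=a_1\cdots a_r$ whose letters are elements of an algebra, put
\[
m^*:=a_r\cdots a_1,\qquad L_m:=L_{a_1}\cdots L_{a_r},\qquad \ev m:=L_m1=a_1(a_2(\cdots a_r)).
\]
Fix a total order on the non-associative monomials in $E$, and compare words of equal length lexicographically.

\begin{definition}
Let $Y$ be the smallest set of monomials that contains $E$, and contains $\ev m$ whenever $m$ is a word in $Y$ with first and last letters in $E$ and $m<m^*$. The \emph{reduced monomials} are $1$ and the monomials $\ev m$, where $m$ is a word in $Y$ with last letter in $E$.
\end{definition}

Different words with last letter in $E$ give different monomials.

\begin{theorem}\label{thm:descent}
The reduced monomials form a $\bZ$-basis of $\Sigma_\bZ$. The Hilbert series of $\Sigma_\bZ$ is the solution of \eqref{eq:witt} for $\sx(t)=t/(1-t)$. In particular, $\Sigma_\bZ(n)$ is an integral form of $\Sigma_\field(n)$ with its internal product.
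\end{theorem}

Two lemmas prepare the proof. In both, $k$ is an infinite field of arbitrary characteristic and $\Sigma=\Sigma_k$. Let $\cL\subseteq\End(\Sigma)$ be the graded associative algebra generated by the left multiplications. For $a\in\Sigma_+$, let $\chi(a)$ be the class of $L_a$ in $\cL_+/\cL_+^2$.

\begin{lemma}\label{lem:reversal}
Let $m$ be a word of length $r\ge2$ with letters in $\Sigma_+$. Then $\chi\ev{m^*}=-\chi\ev m$. If $m=m^*$, then $\chi\ev m=0$.
\end{lemma}

\begin{proof}
For a word $m$ of length $r$ with letters in $\widehat\Sigma$, let $\kappa(m)$ be the class of $L_{\ev m}-L_m$ in the completion of $\cL_+/\cL_+^2$. The map $\kappa$ is multilinear, and $\kappa(m)=\chi\ev m$ for letters in $\Sigma_+$. It suffices to show that $\kappa$ vanishes on all tensors fixed by reversal.

For group-like $g$ and arbitrary $b$, identity \eqref{eq:BolHopf} gives $L_gL_bL_g=L_{g(bg)}$. Taking $b$ with $bg=1$, we see that $L_g^{-1}=L_b$. Now let $m$ have group-like letters. If $m=m^*$, then $L_m$ is a left multiplication, so $\kappa(m)=0$. In general, $L_{m^*}L_{\ev m}^{-1}L_m$ is a left multiplication, and evaluation at $1$ gives
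\[
L_{m^*}L_{\ev m}^{-1}L_m=L_{\ev{m^*}}.
\]
Modulo $\cL_+^2$, the map $f\mapsto f-1$ turns products of operators with constant term $1$ into sums. Therefore $\kappa(m)+\kappa(m^*)=0$.

Fix $N$ and work modulo degrees greater than $N$. The group-like elements span a subalgebra containing $\sum_ns^ne_n$ for every $s\in k$. As $k$ is infinite, this subalgebra contains each $e_n$. Hence the truncation of $\Sigma$ has a basis of group-like elements. Reversal permutes the words of length $r$ in this basis, so the fixed tensors are spanned by orbit sums. We have just shown that $\kappa$ vanishes on these.
\end{proof}

\begin{lemma}\label{lem:span}
The reduced monomials span $\Sigma$, and the operators $L_m$, with $m$ a word in $Y$, span $\cL$.
\end{lemma}

\begin{proof}
Assume both statements in degrees smaller than $n$, where $n\ge1$. The space $\Sigma(n)$ is spanned by $e_n$ and by elements $L_ab$ with $a,b$ of positive degree smaller than $n$. Since each $L_m$ sends reduced monomials of positive degree to reduced monomials, the first statement holds in degree $n$.

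We have $\cL(n)=L_{\Sigma(n)}+\cL_+^2(n)$, and the induction hypothesis covers the second summand. Thus we must show that $\chi\ev m$ lies in the span of $\chi(Y)$ for each word $m=y_1\cdots y_r$ in $Y$ of degree $n$ with $y_r\in E$ and $r\ge2$. If $y_1\notin E$, write $y_1=\ev{m'}$ with $m'$ a word in $Y$ ending in $E$. By Lemma~\ref{lem:reversal},
\[
\chi\ev m=-\chi\ev{y_r\cdots y_2\,m'}.
\]
We may therefore assume that $y_1\in E$. If $m=m^*$, then $\chi\ev m=0$. Otherwise one of $\ev m$ and $\ev{m^*}$ belongs to $Y$, and $\chi\ev m=-\chi\ev{m^*}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
The group $\Sigma_\bZ(n)$ is finitely generated. By Lemma~\ref{lem:span}, the reduced monomials span it modulo every prime, so they span it. It remains to show that their number is at most $\dim\Sigma_\bQ(n)$.

Take $\field=\bQ$ and $X=\{x_1,x_2,\dots\}$ with $\deg x_n=n$. Sending $e_n$ to the component of degree $n$ of the group-like element $\exp(x_1+x_2+\cdots)\in\widehat U$ defines a homomorphism $\Sigma_\bQ\to U$. It is surjective, because the image of $e_n$ is $x_n$ plus a polynomial in $x_1,\dots,x_{n-1}$. Hence $\dim\Sigma_\bQ(n)\ge\dim U(n)$.

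Eliminating $\su$ from \eqref{eq:two} gives
\[
(1-\sw+\sx)^2=(1-\sw^2)\Bigl(1+\frac{\sx(t^2)}{1-\sw(t^2)}\Bigr),
\]
that is,
\begin{equation}\label{eq:letters}
\sw=\sx+\frac12\Bigl(\frac{\sx^2}{1-\sw}-\frac{\sx(t^2)(1+\sw)}{1-\sw(t^2)}\Bigr).
\end{equation}
This equation determines $\sw$ recursively. The Hilbert series of $Y$ satisfies it too: the first fraction counts the words of length at least two with both ends in $E$, and the second counts the palindromes among them. So $Y$ has series $\sw$, and the reduced monomials have series $1+\sx/(1-\sw)=\su$. They are therefore linearly independent. The last assertion follows from the Mackey formula.
\end{proof}

\begin{example}
The ranks of $\Sigma_\bZ(n)$ for $n=1,\dots,9$ are
\[
1,\ 2,\ 4,\ 9,\ 21,\ 52,\ 133,\ 351,\ 946.
\]
Let $e_1<e_2<\cdots$. The elements of $Y\setminus E$ of degree at most four are $e_1e_2$, $e_1e_3$ and $e_1(e_1e_2)$. The basis of $\Sigma_\bZ(4)$ consists of the eight monomials $e_{i_1}(e_{i_2}(\cdots e_{i_r}))$ indexed by the compositions of $4$, together with $(e_1e_2)e_1$.
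\end{example}

\section{The free Bol loop}\label{sec:loop}

In this section $\field=\bQ$, and $X$ is a finite set of elements of degree one. Inside $\widehat R$ consider the groups $G:=\exp\widehat\fg$ and $H:=\exp\widehat\fh$, and the set
\[
Q:=\exp\widehat B=\{g\in G\mid g^*=g\}.
\]
Since $\fg=B\oplus\fh$ as graded spaces, solving degree by degree shows that each $g\in G$ has a unique factorization $g=zh$ with $z\in Q$ and $h\in H$. We call $z$ and $h$ the $Q$-part and the $H$-part of $g$.

For $z,z'\in Q$ let $z\cdot z'$ be the $Q$-part of $zz'$, and write $\exp a\cdot\exp b=\exp(a\circ b)$. The homogeneous components of $a\circ b$ have the form
\begin{equation}\label{eq:triangular}
(a\circ b)_n=a_n+b_n+P_n(a_1,b_1,\dots,a_{n-1},b_{n-1}),
\end{equation}
where $P_n$ is a polynomial map without constant or linear terms. Hence $Q$ is a loop, and its divisions are also polynomial in each degree. Under the bijection $Q\cong G/H$, the operator $L_z$ is the action of $z$. Since $zz'z\in Q$, we see that $Q$ is a Bol loop. As $H-1\subseteq\widehat J$, the map $z\mapsto z+\widehat J$ embeds $Q$ multiplicatively in $\widehat U$.

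Let $F$ be the free Bol loop on $X$, and put $\xi_x:=\exp x$. The \emph{Magnus map} is the homomorphism $\cM\colon F\to Q\subseteq\widehat U$ with $\cM(x)=\xi_x$.

\begin{theorem}\label{thm:magnus}
The Magnus map of the free Bol loop is injective.
\end{theorem}

We will start from the group generated by the $\xi_x$ and adjoin $H$-parts of its elements one at a time. The main point is that each new $H$-part is a new free generator. We first construct the invariant which detects this.

\subsection{A second order Fox derivative}

The element $\xi_x-1$ is the product of a unit and $x$. By \eqref{eq:freefactor}, every $r\in\widehat R_+$ can thus be written uniquely as
\[
r=\sum_{x\in X}r_x(\xi_x-1)+j,\qquad r_x\in\widehat R,\quad j\in\widehat J.
\]
Let $\partial r$ be the row $(r_x)_{x\in X}$, and let $(\partial r)^\dagger$ be the column $(r_x^*)_{x\in X}$. The map $\partial$ is continuous and left $\widehat R$-linear, and it vanishes on $\widehat J$.

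The space $R_+^2$ has a basis of words $wmw'$, where $w,w'\in W$ and $m$ is a possibly empty word in $W$. We define a continuous linear map with values in $X\times X$ matrices,
\[
\delta\colon\widehat{R_+^2}\longrightarrow M_X(\widehat R),\qquad \delta(wmw'):=(\partial w)^\dagger\,m\,\partial w'.
\]
Checking on words, we find that
\begin{equation}\label{eq:delta}
\delta(a^*b)=(\partial a)^\dagger\,\partial b\qquad(a,b\in\widehat R_+).
\end{equation}
Since $*$ fixes $1$ and $W$, we may put
\[
\Phi(r):=\delta(r-r^*)\qquad(r\in\widehat R).
\]

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
\item If $g\in G$ has $H$-part $h$, then $\Phi(g)=\Phi(h)$.
\item If $h_1,\dots,h_k\in H$ and $\Phi(h_1),\dots,\Phi(h_k)$ are linearly independent over $\bQ$, then the $\xi_x$ and the $h_i$ freely generate a free group.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Phi$ vanishes on the elements fixed by $*$ and, by \eqref{eq:delta}, on $\widehat{R_+J}$. Now (1) follows from $zh=h+(z-1)+(z-1)(h-1)$.

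For (2), suppose that $\sum a_x(\xi_x-1)+\sum c_i(h_i-1)\in\widehat{R_+^2}$ with $a_x,c_i\in\bQ$. Expand this element in the free generators $x$, $d_w$. The second sum lies in $\widehat J$, so all $a_x$ vanish, and this sum belongs to $\widehat J\cap\widehat{R_+^2}=\widehat{R_+J}$. Applying $\Phi$, we get $c_i=0$ for all $i$.

Thus the components of length one of the $\xi_x-1$ and the $h_i-1$ are linearly independent. Substituting the $\xi_x-1$ and $h_i-1$ into a nonzero noncommutative power series then gives a nonzero result, as one sees from the terms of least length. The claim follows from the classical theorem of Magnus \cite{MKS}, that the elements $1+T_i$ of $\bQ\langle\!\langle T_1,T_2,\dots\rangle\!\rangle$ freely generate a free group.
\end{proof}

\begin{lemma}\label{lem:freeaction}
If $z\in Q$, $u,v\in H$ and $u^*zv=z$, then $v=1$.
\end{lemma}

\begin{proof}
Assume that $v\ne1$, and let $p\in\fh$ be the nonzero component of least degree of $v-1$. Since $u^*=zv^{-1}z^{-1}$, the component of least degree of $u-1$ is $-p^*$, so $p^*\in\fh$. Then $p+p^*\in\fh\cap B=0$, and $p\in\fh\cap\fg_0$. We show that this is impossible.

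Write $p=f(d_1,\dots,d_k)$, where the $d_i=q_i-w_i$ are distinct generators $d_w$ of $\fh$, the Lie polynomial $f(T_1,\dots,T_k)$ involves $T_k$, and $d_k$ has maximal degree among the $d_i$. Write $f=\sum f_iT_i$ in the free associative algebra. The derivation that fixes $T_k$ and kills the other variables sends $f$ to $f_k(\ad T_1,\dots,\ad T_k)T_k$, as follows by induction on Lie monomials. This derivation does not kill $f$, so $f_k\ne0$.

The automorphism of $R$ that changes the sign of every letter fixes $p$ and the $q_i$. Hence $f(q-w)=f(q+w)$. For reasons of degree, $w_k$ occurs in none of the $q_i$. Comparing the words that end in $w_k$, we obtain
\[
-f_k(q-w)=f_k(q+w).
\]
The $q_i$ are among the free generators of $\fg_0$, so they generate a free associative algebra freely. Therefore $f_k(q-w)$ and $f_k(q+w)$ have the same nonzero component of greatest length, namely that of $f_k(q)$. This is a contradiction.
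\end{proof}

\subsection{The injectivity of $\cM$}

Given $h_1,\dots,h_k\in H$, let $\Lambda_k$ be the group they generate, and let $\Gamma_k$ be the group generated by $\Lambda_k$ and the $\xi_x$. We say that $(h_1,\dots,h_k)$ is a \emph{chain} if each $h_i$ is the $H$-part of some $g_i\in\Gamma_{i-1}$. In that case $z_i:=g_ih_i^{-1}\in Q$, and $\Gamma_k$ is also generated by the $\xi_x$ and the $z_i$.

\begin{lemma}\label{lem:key}
Let $(h_1,\dots,h_k)$ be a chain, and let $h$ be the $H$-part of an element $g\in\Gamma_k$. If $\Phi(h)$ is a rational linear combination of $\Phi(h_1),\dots,\Phi(h_k)$, then $h\in\Lambda_k$.
\end{lemma}

\begin{proof}
Distinct group-like elements are linearly independent, so the span $A$ of $\Gamma_k$ in $\widehat R$ is the group algebra of $\Gamma_k$. Let $I$ be its augmentation ideal, and put $N:=\sum_iA(h_i-1)\subseteq\widehat J$. As $\Gamma_k$ is generated by elements fixed by $*$, this involution preserves $A$ and acts trivially on $I/I^2$. We have
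\[
I=\sum_xA(\xi_x-1)+N=\sum_x(\xi_x-1)A+N^*.
\]

Let $\Phi(h)=\sum c_i\Phi(h_i)$ and $r:=g-\sum c_i(h_i-1)\in A$. By Lemma~\ref{lem:Phi}(1), $\Phi(r)=0$. Since $r-r^*\in I^2$, we can write
\[
r-r^*=\sum_{x,y\in X}(\xi_x-1)\,a_{xy}\,(\xi_y-1)+n,\qquad a_{xy}\in A,\quad n\in N^*I+IN.
\]
By \eqref{eq:delta}, $\delta(n)=0$ and $\Phi(r)$ is the matrix $(a_{xy})$. Hence all $a_{xy}$ vanish, and so
\[
g-g^*\in N+N^*.
\]

The quotient $A/(N+N^*)$ has the double cosets $\Lambda_k^*\backslash\Gamma_k/\Lambda_k$ as a basis. Thus $g^*=a^*gb$ for some $a,b\in\Lambda_k$. Substituting $g=zh$ and $g^*=h^*z$, we get $z=(ah^{-1})^*z(hb)$. By Lemma~\ref{lem:freeaction}, $h=b^{-1}\in\Lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:magnus}]
We construct a finite or infinite chain, starting from the empty one. Fix an enumeration of the group words in the symbols $\xi_x,h_1,h_2,\dots$ Given $(h_1,\dots,h_k)$, take the first word in $\xi_x,h_1,\dots,h_k$ whose value $g_{k+1}$ has its $H$-part outside $\Lambda_k$, and let $h_{k+1}$ be this $H$-part. If there is no such word, stop. No word is selected twice. Hence the $H$-part of every element of $\Gamma:=\bigcup\Gamma_k$ lies in $\Lambda:=\bigcup\Lambda_k$.

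By Lemma~\ref{lem:key}, the $\Phi(h_i)$ are linearly independent. By Lemma~\ref{lem:Phi}(2), $\Gamma$ is freely generated by the $\xi_x$ and the $h_i$. Since $z_i=g_ih_i^{-1}$ with $g_i\in\Gamma_{i-1}$, it is also freely generated by the $\xi_x$ and the $z_i$. The set $Q_0:=\Gamma\cap Q$ is closed under the loop product and under inverses. By \eqref{eq:divisions} it is a subloop, so it contains $\cM(F)$.

Define a homomorphism $\varphi$ from $\Gamma$ to the group of permutations of $F$ recursively by
\[
\varphi(\xi_x):=L_x,\qquad \varphi(z_i):=L_{\varphi(g_i)1}.
\]
Then $\varphi(h_i)=\varphi(z_i)^{-1}\varphi(g_i)$ fixes $1$, and so does $\varphi(\Lambda)$. The involution $*$ reverses reduced words in the $\xi_x$ and the $z_i$. Hence each $z\in Q_0$ is a palindrome in these generators and their inverses. As $F$ is a Bol loop, $\varphi(z)=L_{\psi(z)}$, where $\psi(z):=\varphi(z)1$. For $z,z'\in Q_0$ we have $zz'\in(z\cdot z')\Lambda$, whence
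\[
\psi(z\cdot z')=\varphi(z)\varphi(z')1=\psi(z)\psi(z').
\]
Thus $\psi\colon Q_0\to F$ is a homomorphism of loops. The endomorphism $\psi\cM$ of $F$ fixes $X$, so it is the identity.
\end{proof}

\subsection{The nilpotent quotients of $F$}

By \eqref{eq:triangular}, the space $Q_n:=\bigoplus_{i\le n}B(i)$ with the truncated product $\circ$ is a centrally nilpotent Bol loop. We identify it with $\bQ^r$ by means of the basic monomials. Its product and divisions are polynomial, with linear parts $\pm a\pm b$. If $\nu$ is a common denominator of all their coefficients, then $\nu\bZ^r$ is a subloop. In the coordinates $a/\nu$, its operations are polynomials with integer coefficients.

Multiplication by $\nu^i$ in degree $i$ is an automorphism of $Q_n$. Composing it with the truncation of $\log\cM$, we obtain a homomorphism
\begin{equation}\label{eq:lattice}
F\longrightarrow\nu\bZ^r,\qquad x\longmapsto\nu x.
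\end{equation}
By Theorem~\ref{thm:magnus}, these homomorphisms separate the elements of $F$ as $n$ grows.

\begin{corollary}\label{cor:residual}
\begin{enumerate}
\item For every prime $p$, free Bol loops are residually finite centrally nilpotent $p$-loops.
\item A loop identity that holds in all connected nilpotent analytic Bol loops holds in all Bol loops.
\end{enumerate}
\end{corollary}

\begin{proof}
Each element of a free Bol loop lies in a retract which is free of finite rank, so it is enough to consider $F$. For (1), reduce the coordinates $a/\nu$ in \eqref{eq:lattice} modulo powers of $p$. For (2), extend the polynomial operations of $Q_n$ to $\mathbb R^r$.
\end{proof}

Let $I_F$ be the augmentation ideal of the loop algebra $\bQ F$, and let $I_F^n$ be the span of all products of at least $n$ of its elements. The dimension subloops are $D_nF:=\{a\in F\mid a-1\in I_F^n\}$ \cite{MP}. A loop is residually torsion-free nilpotent in the sense of \cite{MPS3} when its dimension subloops intersect trivially.

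\begin{corollary}\label{cor:dimension}
The loop $F$ is residually torsion-free nilpotent, and $\bigoplus_nI_F^n/I_F^{n+1}\cong U$. The quotient $D_nF/D_{n+1}F$ is a free abelian group of rank $\dim B(n)$, as given by Theorem~\ref{thm:witt}.
\end{corollary}

\begin{proof}
The product and coproduct of the Bol bialgebra $\bQ F$ respect the filtration. Hence $\gr\bQ F:=\bigoplus_nI_F^n/I_F^{n+1}$ is a Bol bialgebra, generated by the primitive classes of the elements $x-1$. Proposition~\ref{prop:U} gives an epimorphism $U\to\gr\bQ F$, and $\cM$ induces a left inverse. So both maps are isomorphisms. It follows that $a\in D_nF$ if and only if $\cM(a)-1\in\widehat U$ has no components of degree smaller than $n$. By Theorem~\ref{thm:magnus}, $\bigcap_nD_nF=1$.

Taking the component of degree $n$ of $\cM(a)$ embeds $D_nF/D_{n+1}F$ in the additive group $B(n)$. By \eqref{eq:lattice}, the image is finitely generated. Let $a\in D_iF$, $b\in D_jF$ and $c\in D_lF$ have images $\alpha,\beta,\gamma$. Then $(ba)\backslash(ab)\in D_{i+j}F$ has image $[\alpha,\beta]$, and $(a(bc))\backslash((ab)c)\in D_{i+j+l}F$ has image $(\alpha,\beta,\gamma):=(\alpha\beta)\gamma-\alpha(\beta\gamma)$. By \eqref{eq:operations},
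\[
[\alpha,\beta,\gamma]=(\beta,\alpha,\gamma)-(\alpha,\beta,\gamma)+[[\alpha,\beta],\gamma].
\]
The images thus span a Bol subalgebra containing $X$, which must be $B$.
\end{proof}

\section{Appendix: the Campbell--Hausdorff series}

The Campbell--Hausdorff series of analytic Bol loops is asked for in \cite[Problem Bol~4]{Prob05}. Bruck loops were treated by Nagy \cite{Nagy}, and a formula for general loops in terms of Shestakov--Umirbaev operations was given in \cite{MPS2}. We adapt Hausdorff's classical argument to express $a\circ b$ through the two Bol operations. Let $X=\{a,b\}$. For $z\in\widehat B$ put $M(c):=[z,c]$ and $T(c):=[c,z,z]$, and define
\[
\Theta_z:=\tau\coth\frac\tau2-\frac{\tau}{\sinh\tau}\Bigl(1-M\,\frac{\tanh(\tau/2)}{\tau}\Bigr)^{-1}.
\]
The three functions of $\tau$ are even, and are read as power series in $\tau^2=T$.

\begin{proposition}
Let $D$ be the continuous derivation of $\widehat B$ with $D(a)=0$ and $D(b)=\Theta_b(a)$. Then $a\circ b=\exp(D)(b)$.
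\end{proposition}

\begin{proof}
Write $\exp(ta)\exp(b)=\exp(z)h$, with $z=z(t)\in\widehat B$ and $h=h(t)\in H$. Differentiating with respect to $t$ gives
\[
e^{-\ad z}a-\frac{1-e^{-\ad z}}{\ad z}\,z'=h'h^{-1}\in\widehat\fh .
\]
On $\widehat B$ we have $\rho(\ad z)^{2k}=T^k$ and $\rho(\ad z)^{2k+1}=MT^k$. Applying $\rho$, we get
\[
\Bigl(\frac{\sinh\tau}\tau-M\,\frac{\cosh\tau-1}{\tau^2}\Bigr)z'=\Bigl(\cosh\tau-M\,\frac{\sinh\tau}{\tau}\Bigr)a .
\]
With $K:=1-M\tanh(\tau/2)/\tau$, the operator on the left is $K\sinh\tau/\tau$, and the one on the right is $K(1+\cosh\tau)-1$. Hence $z'=\Theta_z(a)$ and $z(0)=b$. The series $\exp(tD)(b)$ solves the same initial value problem, because $\exp(tD)$ is an automorphism fixing $a$. The formal solution is unique.
\end{proof}

Every local analytic Bol loop is obtained from a finite-dimensional real Bol triple through the factorization $\exp(a)\exp(b)\in\exp(a\circ b)\exp(\fn)$ \cite{SM}. By Lemma~\ref{lem:criterion}(1), the proposition gives the Taylor series of its product in these coordinates. By Theorem~\ref{thm:hall}, the coefficients of the basic monomials in the universal series are uniquely determined. With $b<a$ and $c:=[a,b]$, the terms of degree at most four are
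\begin{align*}
a\circ b={}&a+b+\tfrac12c+\tfrac16[a,b,a]+\tfrac13[a,b,b]-\tfrac14[c,a]-\tfrac14[c,b]\\
&+\tfrac18\bigl([[c,a],a]+[[c,a],b]+[[c,b],a]+[[c,b],b]\bigr)\\
&-\tfrac1{24}[[a,b,a],a]-\tfrac18[[a,b,b],a]-\tfrac1{24}[[a,b,b],b]\\
&-\tfrac1{12}[c,a,a]-\tfrac16[c,b,a]-\tfrac1{12}[c,b,b]+\tfrac5{24}[a,b,c]+\cdots
\end{align*}
All eleven basic monomials of degree four occur. For a Lie algebra, with $[x,y,z]=[[x,y],z]$, this reduces to the classical expansion.

\begin{thebibliography}{99}

\bibitem{Chi} E. Chibrikov, \emph{On free Sabinin algebras}, Comm. Algebra \textbf{39} (2011), 4014--4035.

\bibitem{Cohn} P. M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem{DU} V. Dotsenko and U. Umirbaev, \emph{An effective criterion for Nielsen--Schreier varieties}, arXiv:2205.05364.

\bibitem{Fox} R. H. Fox, \emph{Free differential calculus. I}, Ann. of Math. (2) \textbf{57} (1953), 547--560.

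\bibitem{GKLLRT} I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh and J.-Y. Thibon, \emph{Noncommutative symmetric functions}, Adv. Math. \textbf{112} (1995), 218--348.

\bibitem{GRS} A. Grishkov, M. Rasskazova and G. Souza dos Anjos, \emph{Free Bol loops of exponent two}, arXiv:2203.00808.

\bibitem{HP} I. R. Hentzel and L. A. Peresi, \emph{Special identities for Bol algebras}, Linear Algebra Appl. \textbf{436} (2012), 2315--2330.

\bibitem{Hig} G. Higman, \emph{The lower central series of a free loop}, Quart. J. Math. Oxford (2) \textbf{14} (1963), 131--140.

\bibitem{Lew} J. Lewin, \emph{On Schreier varieties of linear algebras}, Trans. Amer. Math. Soc. \textbf{132} (1968), 553--562.

\bibitem{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial group theory}, Interscience, 1966.

\bibitem{MP} J. Mostovoy and J. M. P\'erez-Izquierdo, \emph{Dimension filtration on loops}, Israel J. Math. \textbf{158} (2007), 105--118.

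\bibitem{MPS1} J. Mostovoy, J. M. P\'erez-Izquierdo and I. P. Shestakov, \emph{Hopf algebras in non-associative Lie theory}, arXiv:1307.7635.

\bibitem{MPS2} J. Mostovoy, J. M. P\'erez-Izquierdo and I. P. Shestakov, \emph{A non-associative Baker--Campbell--Hausdorff formula}, arXiv:1605.00953.

\bibitem{MPS3} J. Mostovoy, J. M. P\'erez-Izquierdo and I. P. Shestakov, \emph{On torsion-free nilpotent loops}, arXiv:1610.06663.

\bibitem{MS} H. Munthe-Kaas and J. Stava, \emph{Lie admissible triple algebras: the connection algebra of symmetric spaces}, arXiv:2306.15582.

\bibitem{Nagy} G. P. Nagy, \emph{The Campbell--Hausdorff series of local analytic Bruck loops}, Abh. Math. Sem. Univ. Hamburg \textbf{72} (2002), 79--87.

\bibitem{PI05} J. M. P\'erez-Izquierdo, \emph{An envelope for Bol algebras}, J. Algebra \textbf{284} (2005), 480--493.

\bibitem{PI07} J. M. P\'erez-Izquierdo, \emph{Algebras, hyperalgebras, nonassociative bialgebras and loops}, Adv. Math. \textbf{208} (2007), 834--876.

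\bibitem{PI18} J. M. P\'erez-Izquierdo, \emph{Non-associative Solomon's descent algebras}, arXiv:1812.04450.

\bibitem{Reu} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{SM} L. V. Sabinin and P. O. Mikheev, \emph{The theory of smooth Bol loops}, Friendship of Nations University, Moscow, 1985.

\bibitem{Sta} J. Stava, \emph{On the free Lie--Yamaguti algebra}, arXiv:2408.10815.

\bibitem{Prob05} \emph{Open problems}, Mile High Conference on Quasigroups, Loops, and Nonassociative Systems, Denver, 2005.

\bibitem{Prob13} \emph{Problem session}, 3rd Mile High Conference on Nonassociative Mathematics, Denver, 2013.

\end{thebibliography}

\end{document}
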